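\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{The isomorphism problem for subproduct systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous ideal $I$ of polynomials in finitely many variables determines a subproduct system, and with it the universal operator algebra $\cA_I$ of a row contraction that satisfies the relations in $I$. We ask when two such algebras are isomorphic. We obtain: (i) a complete classification for commuting variables and arbitrary homogeneous ideals: $\cA_I\cong\cA_J$ if and only if a linear map carries the operator zero set of $I$ onto that of $J$ and changes $\sum T_iT_i^*$ by at most a constant times the squared distance from $T$ to the scalar tuples (the case of radical ideals is the theorem of Davidson--Ramsey--Shalit and Hartz); (ii) an algorithm that decides isomorphism when the variables commute, and a proof that there is no such algorithm when they do not; (iii) a description of all automorphisms of the weakly closed algebra of the full product system: every quasi-inner automorphism, in the sense of Davidson and Pitts, is inner.
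\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Motivation: what an operator algebra remembers of its relations}

Let $I$ be a homogeneous ideal in $\C\langle x_1,\ldots,x_d\rangle$, $d<\infty$. We always assume that $I$ contains no nonzero polynomial of degree at most one, since linear relations can be removed by a unitary change of variables followed by deleting variables. Let $Z(I)$ be the class of all tuples $T=(T_1,\ldots,T_d)$ of bounded Hilbert space operators with $p(T)=0$ for all $p\in I$, and let $V(I)\subseteq\C^d$ be the set of scalar tuples in $Z(I)$. Among the row contractions in $Z(I)$ there is a universal one, the shift of the subproduct system $X_I$ \cite{Pop06,SS}. Let $\cA_I$ be the norm closed unital algebra that it generates.

Shalit and Solel \cite[Sections 9--11]{SS} began the classification of these algebras. Davidson, Ramsey and Shalit \cite{DRS} then showed that $\cA_I$ and $\cA_J$ are \emph{isometrically} isomorphic exactly when $I$ and $J$ differ by a unitary change of variables. Isomorphism of algebras is a coarser relation, and a harder one to describe. For example, the algebra of two lines in $\C^2$ does not depend on the angle between them. The principal known result is the following.

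\begin{theorem}[\cite{DRS,Hartz}]\label{thm:DRSH}
Let $I$ and $J$ be radical homogeneous ideals in $\C[z_1,\ldots,z_d]$. Then $\cA_I\cong\cA_J$ if and only if there is an invertible linear map $A$ that takes $V(I)$ onto $V(J)$ and satisfies $|Aw|=|w|$ for all $w\in V(I)$.
\end{theorem}

Operators, unlike numbers, distinguish between the relations $p=0$ and $p^2=0$. So one is led to ask: \emph{what is the classification for {\bf arbitrary} homogeneous relations?} It is not enough to add to Theorem \ref{thm:DRSH} the requirement that $A$ match the two ideals, because the algebra of two \emph{double} lines does remember the angle (Example \ref{ex:angle}). Our main result gives the answer for commuting variables. For a tuple $T$ put
\[
\|T\|=\max_i\|T_i\|,\qquad \osc(T)=\inf_{w\in\C^d}\|T-w\|,\qquad (AT)_i=\sum_jA_{ij}T_j .
\]

\begin{theorem}\label{thm:main}
Let $I$ and $J$ be homogeneous ideals in $\C[z_1,\ldots,z_d]$. The following are equivalent.
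\begin{enumerate}
\item $\cA_I$ and $\cA_J$ are isomorphic as algebras.
\item $\cA_I=W\cA_JW^{-1}$ for a bounded invertible operator $W$.
\item There are an invertible $d\times d$ matrix $A$ with $AZ(I)=Z(J)$ and a constant $C$ such that
\begin{equation}\label{eq:main}
\Big\|\sum_i(AT)_i(AT)_i^*-\sum_iT_iT_i^*\Big\|\le C\osc(T)^2\quad\text{for all }T\in Z(I).
\end{equation}
\end{enumerate}
Moreover, there are finitely many pairs of vectors $a_k,b_k\in\C^d$, depending only on $I$, such that \eqref{eq:main} holds for some $C$ if and only if $\ip{Aa_k}{Ab_k}=\ip{a_k}{b_k}$ for all $k$.
\end{theorem}

Thus $\cA_I$ remembers the graded ring $\C[z]/I$, finitely many inner products, and nothing else. For scalar $T$, condition \eqref{eq:main} is the condition of Theorem \ref{thm:DRSH}. That theorem is not used in the proof, and we recover it in Corollary \ref{cor:radical}.

\subsection{Background: from isomorphisms to similarities}

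For general ideals, commutative or not, the problem is known to reduce to an estimate. Kakariadis and Shalit \cite{KS}, building on Dor-On and Markiewicz \cite{DM}, proved that a bounded isomorphism exists if and only if the subproduct systems are \emph{similar}. Roughly, this means that some linear change of variables distorts the norms of all the fibers by a bounded factor. Salomon, Shalit and Shamovich \cite{SSS} characterized bounded isomorphism of the weakly closed algebras by a bi-Lipschitz condition on matrix points of all sizes, and Hartz and Shalit \cite{HS} treated infinitely many variables. These results do not identify the linear maps that satisfy the estimate. For radical commutative ideals they were identified by Hartz \cite{Hartz}, using a reduction to unions of subspaces that is not available for other ideals. (On the C$^*$-algebraic side, arbitrary commutative homogeneous ideals are covered by the recent preprints \cite{BD,DFT} on the Arveson--Douglas conjecture. We make no use of them.)

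The criterion of Theorem \ref{thm:main} is effective, and it has no effective counterpart for noncommuting variables.

\begin{theorem}\label{thm:decide}
Let $I$ and $J$ be given by finitely many homogeneous generators with rational coefficients.
\begin{enumerate}
\item For ideals of $\C[z_1,\ldots,z_d]$, there is an algorithm that decides whether $\cA_I\cong\cA_J$.
\item For ideals of $\C\langle x_1,\ldots,x_d\rangle$ there is no such algorithm, already for a certain fixed $d$ and for pairs of ideals that differ by the substitution $x_1\mapsto2x_1$.
\end{enumerate}
\end{theorem}

When there are no relations at all, what remains of the problem is to find the automorphisms. Let $\fA_d=\cA_{\{0\}}$ be the noncommutative disc algebra, and let $\cL_d$ be its weak operator closure. Davidson and Pitts \cite{DP} proved that every automorphism of $\cL_d$ is bounded. They also proved that it is the product of a unitarily implemented automorphism, induced by a conformal automorphism of the ball $\mathbb{B}_d$, and a \emph{quasi-inner} one, that is, one that is trivial modulo the weakly closed commutator ideal. Their work leaves open whether quasi-inner automorphisms are inner; see also \cite{SSS}.

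\begin{theorem}\label{thm:inner}
For $2\le d<\infty$, every quasi-inner automorphism of $\cL_d$ is inner. Hence $\operatorname{Aut}(\cL_d)=\operatorname{Inn}(\cL_d)\rtimes\operatorname{Aut}(\mathbb{B}_d)$.
\end{theorem}

\subsection{Some preliminaries}

Inner products are linear in the first variable, and $|\cdot|$ is the Euclidean norm on $\C^d$. We give $\C\langle x\rangle$ the inner product in which the words are orthonormal, with norm $\|\cdot\|_2$. A subscript $n$ on a graded space denotes its part of degree $n$. The subproduct system of $I$ has the fibers
\[
X_I(n)=\C\langle x\rangle_n/I_n\cong\C\langle x\rangle_n\ominus I_n,
\]
and its product is that of $\C\langle x\rangle/I$. Its shift $S^I=(S_1,\ldots,S_d)$ consists of the left multiplications by $x_1,\ldots,x_d$ on the Fock space $\bigoplus_nX_I(n)$. For $I=\{0\}$ we write $L_i$ instead of $S_i$.

An ideal of $\C[z]$ is identified with its preimage in $\C\langle x\rangle$. In the quotient norm on $\C[z]_n$ the monomials are orthogonal, and $z^\alpha$ has squared norm $\alpha!/n!$.

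For an invertible matrix $A$ write $J\circ A=\{p\circ A:p\in J\}$. Since $p(S^I)=0$ only for $p\in I$, we have $AZ(I)=Z(J)$ if and only if $I=J\circ A$.

\begin{definition}
An invertible matrix $A$ is a \emph{similarity} from $I$ to $J$ if $I=J\circ A$ and the maps $W_n:X_J(n)\to X_I(n)$ induced by $p\mapsto p\circ A$ satisfy $\sup_n\|W_n^{\pm1}\|<\infty$.
\end{definition}

\begin{theorem}[\cite{KS}; see also \cite{DM,HS}]\label{thm:KS}
There is a bounded isomorphism between $\cA_I$ and $\cA_J$ if and only if there is a similarity from $I$ to $J$. In that case $W=\bigoplus W_n$ satisfies $\cA_I=W\cA_JW^{-1}$.
\end{theorem}

The cited result also shows that the number of variables is an invariant, so we use one $d$ for both ideals. We shall need the fact that a quotient of an operator algebra by a closed ideal is completely isometrically an operator algebra \cite{BLM}. For Gr\"obner bases we refer to \cite[Chapter 15]{Eis}, and for the curve selection lemma and Tarski's decision procedure to \cite{BPR}.

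\subsection{Detailed overview}

Section \ref{sec:auto} shows that isomorphisms between the algebras $\cA_I$ are automatically bounded, so that Theorem \ref{thm:KS} applies to them. Section \ref{sec:null} introduces the \emph{null forms} of an ideal. They are defined so that \eqref{eq:main} says that $A^*A-1$ is null.

Section \ref{sec:jets} contains the algebraic core of the paper. We show that the $2$-jet of an element of $I$ is the $2$-jet of an element of bounded degree and controlled size, uniformly over all points and all scales. Summing over scales turns \eqref{eq:main} into a congruence of bounded degree. Division by a Gr\"obner basis in a weighted $\ell^1$ norm is an idea going back to Grauert and Hironaka, and it was applied to Hilbert modules by Shalit \cite{Sh11}. We make it uniform by passing to flat limits, as in the theory of Hilbert schemes.

Section \ref{sec:class} proves the classification. The fibers are normed by Gaussian integrals, and each reproducing kernel for one Gaussian weight is shown to be congruent, modulo $I$, to a function that is well localized for a nearby weight. Section \ref{sec:compute} computes null forms. It contains the examples, the last assertion of Theorem \ref{thm:main}, and the algorithm.

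In the second part the variables do not commute. Section \ref{sec:undec} encodes the word problem for groups in the isomorphism problem. Section \ref{sec:inner} proves Theorem \ref{thm:inner}. Its first step follows a principle familiar from ergodic theory, that a cocycle with bounded sums is a coboundary.

\setcounter{secnumdepth}{2}
\part{Similarities and commutative subproduct systems}

\section{Every isomorphism is bounded}\label{sec:auto}

In this section the variables need not commute.

\begin{proposition}\label{prop:auto}
Every algebra isomorphism $\varphi:\cA_I\to\cA_J$ is bounded.
\end{proposition}

\begin{proof}
The natural map $\psi:\fA_d\to\cA_I$ is onto. Indeed, $\fA_d/\overline I$ is an operator algebra generated by a row contraction in $Z(I)$, so the universality of $S^I$ gives an inverse to the map $\fA_d/\overline I\to\cA_I$.

Let $\pi_n$ be the compression of $\cA_J$ to $X_J(0)\oplus\cdots\oplus X_J(n-1)$. The $\pi_n$ are contractive homomorphisms that separate points, and $\pi_n$ annihilates $(\ker\pi_1)^n$. The character $\pi_1\varphi\psi$ of $\fA_d$ is evaluation at some $v\in\C^d$ with $|v|\le1$. Let $M$ be its kernel. Then $\pi_n\varphi\psi$ vanishes on $M^n$.

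Suppose that $|v|=1$. After a unitary change of variables in $\fA_d$ we have $v=(1,0,\ldots,0)$. Put $u=(1+L_1)/2$. Then $\|u^n(L_1-1)\|\to0$. For $i>1$ the isometries $L_1^kL_i$, $k\ge0$, have orthogonal ranges, so $\|u^nL_i\|^2=4^{-n}\sum_k\binom nk^2\to0$. The space $\sum_i(L_i-v_i)\fA_d$ is dense in $M$, and hence $1-u^n$ is a bounded left approximate identity for $M$. By Cohen's factorization theorem, $M=M^2$. Thus $\pi_2$ vanishes on $\varphi\psi(M)=\ker\pi_1$. This is false, because $\pi_2(S^J_1)\ne0$.

So $|v|<1$, and a conformal automorphism of $\fA_d$ \cite{DP,Pop10} carries $M$ onto the ideal $M_0$ of elements with no constant term. Now $M_0^n=\sum_{|\alpha|=n}L^\alpha\fA_d$ is the set of elements with no terms of degree less than $n$, which is closed and of finite codimension. It follows that $\pi_n\varphi\psi$ is bounded. By the open mapping theorem $\pi_n\varphi$ is bounded for every $n$, and by the closed graph theorem $\varphi$ is bounded.
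\end{proof}

\begin{corollary}\label{cor:sim}
$\cA_I$ and $\cA_J$ are isomorphic as algebras if and only if there is a similarity from $I$ to $J$.
\end{corollary}

\section{The null forms of a homogeneous ideal}\label{sec:null}

For the rest of Part 1, $I$ is a homogeneous ideal of $\C[z_1,\ldots,z_d]$ and $V=V(I)$. The letter $C$ denotes constants that depend only on $I$ and on the matrix under discussion.

\begin{definition}
A Hermitian $d\times d$ matrix $H$ is a \emph{null form} of $I$, or simply \emph{null}, if the operators $h(T)=\sum_i(HT)_iT_i^*$ satisfy
\[
\|h(T)\|\le C\osc(T)^2\quad\text{for all }T\in Z(I).
\]
\end{definition}

Since $\sum_i(AT)_i(AT)_i^*=\sum_i(A^*AT)_iT_i^*$, condition \eqref{eq:main} says that $A^*A-1$ is null. Given $H$ and $w\in\C^d$, we write $\ell_w$ for the linear polynomial
\[
\ell_w(z)=\ip{Hz}{w}.
\]

\begin{lemma}\label{lem:linear}
$H$ is null if and only if
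\begin{equation}\label{eq:linear}
\|\ell_w(T)\|\le C\|T-w\|^2\quad\text{for all }w\in V,\ T\in Z(I).
\end{equation}
\end{lemma}

\begin{proof}
Either condition, applied to $T=w$, gives $\ip{Hw}{w}=0$ on $V$. For $w\in V$ we then have
\begin{equation}\label{eq:expand}
h(T)=\ell_w(T)+\ell_w(T)^*+h(T-w).
\end{equation}
Assume \eqref{eq:linear} and let $T\in Z(I)$. A character of the unital Banach algebra generated by $T$ sends $T$ to a point $w\in V$ with $\|w-v\|\le\|T-v\|$ for all $v\in\C^d$. Hence $\|T-w\|\le2\osc(T)$, and \eqref{eq:expand} shows that $H$ is null.

Conversely, let $H$ be null, $w\in V$ and $T\in Z(I)$. The tuple
\[
T'=\begin{pmatrix}T&T-w\\0&w\end{pmatrix}
=\begin{pmatrix}1&1\\0&1\end{pmatrix}^{-1}\begin{pmatrix}T&0\\0&w\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}
\]
lies in $Z(I)$, and $\|T'-w\|=\sqrt2\,\|T-w\|$. By \eqref{eq:expand}, the operator $\ell_w(T')+\ell_w(T')^*$ has norm at most $C\|T-w\|^2$. Its upper right corner is $\ell_w(T)$.
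\end{proof}

\section{Jets of elements of a homogeneous ideal}\label{sec:jets}

We write Taylor expansions as $f(z)=\sum_\alpha f_{w,\alpha}(z-w)^\alpha$. The closed polydisc with center $w$ and radius $R$ is denoted by $\Delta(w,R)$.

\subsection{Finitely many charts}

For $w\in\C^d$, let $I^w$ be the ideal of $\C[u_0,u]$, $u=(u_1,\ldots,u_d)$, generated by the polynomials $p(u+u_0w)$, $p\in I$. These ideals differ by linear changes of variables, so they have a common Hilbert function. Setting $u_0=1$ maps $(I^w)_k$ bijectively onto
\[
\{f(w+u):f\in I,\ \deg f\le k\}.
\]
For positive $\rho_1,\ldots,\rho_d$ and $\rho_0=1$, we put $\|\sum c_\alpha u^\alpha\|_\rho=\sum|c_\alpha|\rho^\alpha$ on $\C[u_0,u]$.

\begin{definition}
A \emph{chart} consists of rational numbers $\rho_1,\ldots,\rho_d\in(0,1/2]$ and of monomials $\mu_1,\ldots,\mu_m\in\C[u_0,u]$ that generate an ideal with the Hilbert function of $I^0$. The chart \emph{covers} $w$ if there are homogeneous $g_j\in I^w$ with $\deg g_j=\deg\mu_j$ and
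\begin{equation}\label{eq:chart}
\|g_j-\mu_j\|_\rho\le\tfrac12\|\mu_j\|_\rho,\qquad j=1,\ldots,m.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:charts}
Finitely many charts cover all of $\C^d$.
\end{lemma}

\begin{proof}
There are countably many charts. If the lemma fails, choose for each $\nu$ a point $w_\nu$ that is covered by none of the first $\nu$ charts. Pass to a subsequence along which, for every $k$, the spaces $(I^{w_\nu})_k$ converge in the Grassmannian to a space $K_k$. Then $K=\bigoplus K_k$ is a homogeneous ideal with the Hilbert function of $I^0$.

Let $g_1,\ldots,g_m$ be a monic homogeneous Gr\"obner basis of $K$ for the lexicographic order with $u_0>u_1>\cdots>u_d$, and let $\mu_j$ be the leading monomials. They generate an ideal with the same Hilbert function. Take an integer $N\ge2$ larger than all the degrees of the $g_j$, and put $\omega_i=N^{d-i}$. Among the monomials of $g_j$, the monomial $\mu_j$ has strictly the largest $\omega$-weight. Put $\rho_i=s^{\omega_i-\omega_0}$. For a large integer $s$ we obtain a chart for which \eqref{eq:chart} holds with strict inequality. Each $g_j$ is a limit of elements of $I^{w_\nu}$ of the same degree, so this chart covers $w_\nu$ for all large $\nu$ in the subsequence. This is a contradiction.
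\end{proof}

Fix such a finite family, and let $D\ge2$ be an integer such that all its monomials have degree at most $D-2$.

\begin{proposition}\label{prop:jet}
There is a constant $C$ with the following property. For all $w\in\C^d$, $R>0$ and $f\in I$ there is $f'\in I$ of degree at most $D$ such that $f'_{w,\alpha}=f_{w,\alpha}$ for $|\alpha|\le2$, and
\[
|f'_{w,\alpha}|\le CR^{-|\alpha|}\sup_{\Delta(w,R)}|f|\quad\text{for all }\alpha .
\]
\end{proposition}

\begin{proof}
Since $I$ is invariant under dilations, we may assume that $R=1$. Take a chart of the family that covers $w$, and $g_j$ as in \eqref{eq:chart}. Fix $k\ge\deg f$, and let $M_k$ be the part of degree $k$ of the ideal $(\mu_1,\ldots,\mu_m)$. Choose one factorization $\kappa\mu_j$ for each monomial in $M_k$, and define a linear map
\[
\Gamma:M_k\to(I^w)_k,\qquad\Gamma(\kappa\mu_j)=\kappa g_j .
\]
By \eqref{eq:chart}, $\|\Gamma a-a\|_\rho\le\frac12\|a\|_\rho$ for all $a\in M_k$. So $\Gamma$ is injective. It is onto because the two spaces have the same dimension.

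Let $\Gamma a$ be the element of $(I^w)_k$ that corresponds to $f$. Let $a'$ be the sum of those terms of $a$ whose factor $\kappa$ has degree at most two in $u_1,\ldots,u_d$, and let $f'\in I$ correspond to $\Gamma a'$. Then $\deg f'\le D$, and $f-f'$ vanishes to order three at $w$. By Cauchy's estimates,
\[
\sum_\alpha|f'_{w,\alpha}|\rho^\alpha=\|\Gamma a'\|_\rho\le\tfrac32\|a\|_\rho\le3\|\Gamma a\|_\rho\le3\cdot2^d\sup_{\Delta(w,1)}|f| .
\]
This gives the bound, since $|\alpha|\le D$ and only finitely many $\rho$ occur.
\end{proof}

\subsection{Two consequences}

\begin{proposition}\label{prop:poly}
$H$ is null if and only if there is $C$ such that for every $w\in V$ there is a polynomial $q$ with
\begin{equation}\label{eq:poly}
\deg q\le D,\qquad q-\ell_w\in I,\qquad|q_{w,\alpha}|\le C\ \text{ for all }\alpha .
\end{equation}
In that case, for every $w\in V$ and $R>0$ there is also such a polynomial with the last condition replaced by
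\begin{equation}\label{eq:polyR}
|q_{w,\alpha}|\le CR^{2-|\alpha|}.
\end{equation}
\end{proposition}

\begin{proof}
If $q$ satisfies \eqref{eq:poly} at the point $w/R$, then $R^2q(z/R)$ is congruent to $\ell_w$ and satisfies \eqref{eq:polyR}. Evaluating it at $T\in Z(I)$ gives $\|\ell_w(T)\|\le CR^2$ for all $R>\|T-w\|$. So \eqref{eq:poly} implies that $H$ is null.

Now let $H$ be null and $w\in V$. The quotient of the polydisc algebra of $\Delta(w,R)$ by the closure of $I$ is an operator algebra. In it the coordinate functions form a tuple $T\in Z(I)$ with $\|T-w\|\le R$. By \eqref{eq:linear}, for every $j\ge0$ there is therefore $f_j\in I$ with
\[
|\ell_w-f_j|\le C4^j\quad\text{on }\Delta(w,2^j).
\]
Fix $N\ge1$ with $2^N\ge|w|$. We may take $f_N=0$. The polynomial $e_j=f_j-f_{j+1}\in I$ is bounded by $5C4^j$ on $\Delta(w,2^j)$. Let $e_j'$ be given by Proposition \ref{prop:jet} with $R=2^j$, and put
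\[
q=\ell_w-\sum_{j=0}^{N-1}e_j' .
\]
Then $\deg q\le D$ and $q-\ell_w\in I$. For $|\alpha|\le2$ we have $q_{w,\alpha}=(\ell_w-f_0)_{w,\alpha}$, which is bounded by Cauchy's estimates. For $|\alpha|\ge3$ we have $|q_{w,\alpha}|\le C\sum_j4^j2^{-3j}\le2C$.
\end{proof}

\begin{lemma}\label{lem:far}
There is $\delta\in(0,1/16]$ such that for every $w\in\C^d$ there is a polynomial $m$ with $m-1\in I$ and
\[
|m(z)|\le\exp\big(1-\delta\dist(w,V)^2+\tfrac1{16}|z-w|^2\big),\qquad z\in\C^d .
\]
\end{lemma}

\begin{proof}
Let $r=\dist(w,V)$. If $r=0$, take $m=1$. Otherwise $\Delta=\Delta(w,r/(2\sqrt d))$ misses $V$. No character of the polydisc algebra of $\Delta$ annihilates $I$, so $I$ is dense in that algebra. Choose $f\in I$ with $|f-1|\le1/2$ on $\Delta$. Apply Proposition \ref{prop:jet} on $\Delta$ and put $g=f'/f(w)$. Then $g\in I$, $g(w)=1$, and with $s=|z-w|/r$ we have
\[
|1-g(z)|\le C(s+s^D)\le\exp(-1+Bs^2),
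\]
where $B\ge1$ depends only on $I$. Take $\delta=1/(16B)$ and $m=(1-g)^{\lfloor\delta r^2\rfloor}$.
\end{proof}

\section{Classification of the algebras $\cA_I$}\label{sec:class}

\subsection{Gaussian norms}

For a positive definite matrix $P$ and an entire function $f$, let
\[
\|f\|_P^2=\frac{\det P}{\pi^d}\int_{\C^d}|f(z)|^2e^{-\ip{Pz}{z}}\,d\lambda(z),
\]
where $\lambda$ is Lebesgue measure. This is the norm of the Bargmann space with reproducing kernel $e^{\ip{Pz}{w}}$. Homogeneous polynomials of different degrees are orthogonal in it. The normalized kernels $k_w^P(z)=\exp(\ip{Pz}{w}-\frac12\ip{Pw}{w})$ satisfy
\begin{equation}\label{eq:kernel}
|k_w^P(z)|\,e^{-\ip{Pz}{z}/2}=e^{-\ip{P(z-w)}{z-w}/2}.
\end{equation}

For entire functions we write $f\equiv g$ if every homogeneous component of $f-g$ lies in $I$. This relation respects sums, products and locally uniform limits, and it implies that $f(T)=g(T)$ for $T\in Z(I)$. Put
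\[
\|f\|_{P,I}=\min\{\|g\|_P:g\equiv f\}.
\]
Its square is the sum of the squares of the corresponding quantities for the homogeneous components of $f$. We write $P\sim Q$ if $\|\cdot\|_{P,I}$ and $\|\cdot\|_{Q,I}$ are bounded by constant multiples of each other.

On $\C[z]_n$ the norm $\|\cdot\|_{1,I}$, where $1$ is the identity matrix, is $\sqrt{n!}$ times the norm of $X_I(n)$. Also $\|f\circ A\|_{A^*A}=\|f\|_1$. Therefore, when $I=J\circ A$,
\begin{equation}\label{eq:simP}
A\text{ is a similarity from $I$ to $J$}\quad\Longleftrightarrow\quad A^*A\sim1 .
\end{equation}

\subsection{Similarities give rise to null forms}

\begin{proposition}\label{prop:nec}
If $P\sim1$, then $H=P-1$ is null.
\end{proposition}

\begin{proof}
Let $w\in V$. Evaluation at $w$ has norm $e^{\ip{Pw}{w}/2}$ for $\|\cdot\|_{P,I}$, and norm $e^{|w|^2/2}$ for $\|\cdot\|_{1,I}$. So $\ip{Hw}{w}$ is bounded on the cone $V$, and hence it vanishes there. It follows that $k_w^P=k_w^1e^{\ell_w}$.

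By assumption there is $g\equiv k_w^P$ with $\|g\|_1\le C$, so that $|g(z)|\le Ce^{|z|^2/2}$. By \eqref{eq:kernel}, the function $G=g/k_w^1$ satisfies
\[
G\equiv e^{\ell_w},\qquad G(w)=1,\qquad|G(z)|\le Ce^{|z-w|^2/2}.
\]
Its Taylor coefficients at $w$ are bounded independently of $w$. Thus there is $c>0$ such that
\[
\|e^{\ell_w(T)}-1\|\le\tfrac12\quad\text{whenever }w\in V,\ T\in Z(I),\ \|T-w\|\le c .
\]

Now take any $w\in V$ and $T\in Z(I)$ with $T\ne w$. Put $Y=\ell_w(T)$ and $t_0=c^2/\|T-w\|^2$. Applying the last estimate to $\sqrt t\,w$ and $\sqrt t\,T$, we get $\|e^{tY}-1\|\le1/2$ for $0\le t\le t_0$. Hence $E=\int_0^{t_0}e^{tY}dt$ is invertible, with $\|E^{-1}\|\le2/t_0$. Since $YE=e^{t_0Y}-1$, we conclude that $\|Y\|\le1/t_0$. This is \eqref{eq:linear}.
\end{proof}

\subsection{Null forms give rise to similarities}

Exponentiating the congruence \eqref{eq:poly} would give a function that grows too fast. Instead we represent the $k$th power of $\ell_v$ at a scale of order $\sqrt k$.

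\begin{lemma}\label{lem:exp}
Let $H$ be null and $\eta>0$. There is $\tau_0>0$ such that for all $v\in V$ and $|\tau|\le\tau_0$ there is an entire function $G\equiv e^{\tau\ell_v}$ with $|G(z)|\le2e^{\eta|z-v|^2}$.
\end{lemma}

\begin{proof}
For $k\ge1$ use \eqref{eq:polyR} with $R^2=k/\eta$. This gives a polynomial $q_k\equiv\ell_v$ with
\[
|q_k(z)|\le\frac{Ck}{\eta}\exp\Big(\frac{\eta|z-v|^2}{k}\Big).
\]
Put $G=1+\sum_{k\ge1}\tau^kq_k^k/k!$. Since $k^k\le e^kk!$, the $k$th term is bounded by $(Ce|\tau|/\eta)^ke^{\eta|z-v|^2}$. We may take $\tau_0=\eta/(2Ce)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $H$ be null. Then $1+tH\sim1+sH$ for all real $s$ and $t$ in some neighborhood of $0$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:far}, put $\eta=\delta/3$, and take $\tau_0$ from Lemma \ref{lem:exp}. Write $P=1+tH$, $Q=1+sH$ and $\tau=t-s$. Let $s$ and $t$ be so small that $P,Q\ge1/2$, $|\tau|\le\tau_0$ and $|\tau|\|H\|\le\eta$.

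We claim that for every $w\in\C^d$ there is an entire function $g_w\equiv k_w^P$ with
\begin{equation}\label{eq:localized}
|g_w(z)|\,e^{-\ip{Qz}{z}/2}\le2e\cdot e^{-|z-w|^2/8}.
\end{equation}
Let $v$ be a point of $V$ nearest to $w$. Put $y=w-v$ and $x=z-w$. Then
\[
k_w^P=k_w^Q\,e^{\tau\ell_v}e^{\tau a},\qquad\text{where }a(z)=\ip{Hz}{y}-\tfrac12\ip{Hw}{w}.
\]
Since $\ip{Hv}{v}=0$, we have $\operatorname{Re}a(z)=\operatorname{Re}\ip{Hx}{y}+\frac12\ip{Hy}{y}$, and so
\[
|e^{\tau a(z)}|\le e^{\eta(|x|^2+|y|^2)}.
\]
Let $G\equiv e^{\tau\ell_v}$ be as in Lemma \ref{lem:exp}, so that $|G(z)|\le2e^{2\eta(|x|^2+|y|^2)}$. Let $m\equiv1$ be as in Lemma \ref{lem:far}, and put $g_w=k_w^Q\,G\,e^{\tau a}m$. By \eqref{eq:kernel}, the left hand side of \eqref{eq:localized} is at most
\[
2\exp\Big(-\tfrac14|x|^2+\delta(|x|^2+|y|^2)+1-\delta|y|^2+\tfrac1{16}|x|^2\Big).
\]
As $\delta\le1/16$, the claim follows.

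Let $\xi$ be a linear functional on $\C[z]_n$ that vanishes on $I_n$. We apply it to an entire function by taking the $n$th homogeneous component. Write $\|\xi\|_P$ and $\|\xi\|_Q$ for its dual norms, and let $f\in\C[z]_n$ represent it in the inner product of $\|\cdot\|_Q$. By \eqref{eq:localized},
\[
|\xi(k_w^P)|=|\xi(g_w)|\le C\int e^{-|z-w|^2/8}\,|f(z)|\,e^{-\ip{Qz}{z}/2}\,d\lambda(z).
\]
The reproducing property and Young's inequality for convolutions now give
\[
\|\xi\|_P^2=\frac{\det P}{\pi^d}\int|\xi(k_w^P)|^2\,d\lambda(w)\le C\|f\|_Q^2=C\|\xi\|_Q^2,
\]
with $C$ independent of $n$. By duality, $\|\cdot\|_{Q,I}\le C\|\cdot\|_{P,I}$. The reverse inequality follows on exchanging $s$ and $t$.
\end{proof}

\begin{theorem}\label{thm:similarity}
Let $I=J\circ A$. Then $A$ is a similarity from $I$ to $J$ if and only if $A^*A-1$ is a null form of $I$.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:simP} and Proposition \ref{prop:nec}. Suppose that $H=A^*A-1$ is null. The matrices $P_t=1+tH$, $0\le t\le1$, are positive definite. Condition \eqref{eq:linear} survives any linear change of variables that is applied both to $I$ and to the form $\ip{Hz}{w}$. Given $t_0$, make a change of variables that turns $P_{t_0}$ into the identity. Lemma \ref{lem:local} then shows that $P_t\sim P_{t_0}$ for $t$ near $t_0$. Since $[0,1]$ is connected, $A^*A=P_1\sim P_0=1$.
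\end{proof}

Together with Corollary \ref{cor:sim} and Theorem \ref{thm:KS}, this proves that conditions (1), (2) and (3) of Theorem \ref{thm:main} are equivalent.

\section{Computing the null forms}\label{sec:compute}

\subsection{Radical ideals}

The following corollary recovers Theorem \ref{thm:DRSH}. The passage to linear spans at the start of its proof comes from \cite{DRS}.

\begin{corollary}\label{cor:radical}
If $I$ is radical, then $H$ is null if and only if $\ip{Hw}{w}=0$ on $V$.
\end{corollary}

\begin{proof}
Suppose that $\ip{Hw}{w}=0$ on $V$. Let $E_1,\ldots,E_m$ be the linear spans of the irreducible components of $V$. If $\gamma$ parametrizes a component near a smooth point, then $\ip{H\gamma(s)}{\gamma(t)}$ is holomorphic in $s$, antiholomorphic in $t$, and zero for $s=t$. So it vanishes identically, and $\ip{Hz}{w}=0$ whenever $z$ and $w$ lie in the same $E_i$.

Let $w\in V$, $T\in Z(I)$ and $R=\|T-w\|$. Call $i$ \emph{near} if $\dist(w,E_i)\le\sqrt dR$, and \emph{far} otherwise. Let $v$ be the projection of $w$ onto the intersection of the near subspaces. Then $|w-v|\le CR$. For far $i$, choose a linear form $\lambda_i$ of norm one that vanishes on $E_i$ and has $\lambda_i(w)=\dist(w,E_i)$. Then $\lambda_i(T)$ is invertible. The polynomial $\ell_v\prod_{i\text{ far}}\lambda_i$ vanishes on $V$, so it lies in $I$, and hence $\ell_v(T)=0$. Since $w$ and $v$ lie in a common $E_i$, we get $\ell_w(T)=\ell_{w-v}(T-w)$. This has norm at most $CR^2$.
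\end{proof}

\subsection{Tangent spaces and examples}

For $w\in V$, let $\mathsf T_w$ be the Zariski tangent space: the set of $a\in\C^d$ with $\sum_ia_i\partial_ip(w)=0$ for all $p\in I$.

\begin{corollary}\label{cor:tangent}
If $H$ is null, then
\begin{equation}\label{eq:tangent}
\ip{Ha}{w}=0\quad\text{for all }w\in V,\ a\in\mathsf T_w .
\end{equation}
The converse holds if $\dim\mathsf T_w$ is locally constant on $V\setminus\{0\}$, in particular if $\dim V=1$.
\end{corollary}

\begin{proof}
For the first statement apply \eqref{eq:linear} to $\left(\begin{smallmatrix}w&\epsilon a\\0&w\end{smallmatrix}\right)\in Z(I)$ and let $\epsilon\to0$.

For the converse it suffices, by scaling, to prove \eqref{eq:linear} for $|w|=1$. By Euler's identity $w\in\mathsf T_w$, so $\ell_w(w)=0$. This settles the case $\|T-w\|\ge1$. Let $p_1,\ldots,p_m$ generate $I$. By \eqref{eq:tangent}, $\ell_w=\sum c_j\,dp_j(w)$. The Jacobian matrix has locally constant rank on the compact set of unit vectors of $V$, so the $c_j$ can be chosen bounded. Then $\ell_w-\sum c_jp_j$ has bounded coefficients and vanishes to second order at $w$. This settles the case $\|T-w\|\le1$.
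\end{proof}

\begin{corollary}\label{cor:principal}
Let $p$ be a homogeneous polynomial with a repeated factor. Then $\cA_{(p)}\cong\cA_J$ if and only if $J$ is obtained from $(p)$ by a unitary change of variables.
\end{corollary}

\begin{proof}
Let $f$ be irreducible with $f^2\mid p$. Let $A$ be a similarity from $(p)$ to $J$, and put $H=A^*A-1$. On $V(f)$ we have $\mathsf T_w=\C^d$, so $H$ annihilates the span of $V(f)$. If $f$ is not linear, this gives $H=0$. If $f$ is linear, it gives $\ip{Hz}{z}=c|f(z)|^2$. Since this form vanishes on $V(p)$, either $c=0$ or $p$ is a scalar multiple of a power of $f$. In the last case $J$ is generated by the same power of a linear form. The converse is clear.
\end{proof}

\begin{example}\label{ex:angle}
Let $p_\theta=y(y\cos\theta-x\sin\theta)$, $0<\theta\le\pi/2$, which defines two lines at angle $\theta$. The algebras $\cA_{(p_\theta)}$ are all isomorphic. The algebras $\cA_{(p_\theta^2)}$ are pairwise non-isomorphic, although their ideals are matched by linear maps that preserve length on the varieties.
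\end{example}

\begin{example}
Let $I_c=(tu-cy^2,\,yu,\,u^2)\subseteq\C[t,y,u]$, $c>0$. Here $V$ is the $t$-axis. Any two of these ideals are matched by rescaling $u$, and for such a map $\ell_w=0$ for all $w\in V$. So the algebras $\cA_{I_c}$ are all isomorphic. No two are isometrically isomorphic: a unitary matching two of the ideals preserves $V$ and the tangent plane $\{u=0\}$, so it is diagonal and does not change $c$.
\end{example}

\begin{example}
In general the tangent spaces do not determine the null forms. Let
\[
I=(x^2u-ty^2,\ yu,\ u^2,\ y^3)\subseteq\C[t,x,y,u],\qquad\ip{Hz}{z}=\tfrac12(u\bar x+x\bar u).
\]
Then $V=\{y=u=0\}$. At $w=(t_0,x_0,0,0)$ we have $\ell_w=\frac12\bar x_0u$, and $\mathsf T_w=\{u=0\}$ if $x_0\ne0$. So \eqref{eq:tangent} holds. Let $N$ be the nilpotent $3\times3$ Jordan block, and put $T=(1,\epsilon,\epsilon^2N,\epsilon^2N^2)\in Z(I)$ and $w=(1,\epsilon,0,0)$. Then $\|\ell_w(T)\|=\epsilon^3/2$, while $\|T-w\|^2=\epsilon^4$. Hence $H$ is not null.
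\end{example}

\subsection{Finitely many inner products. The algorithm}

The next proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}
There are finitely many pairs $a_k,b_k\in\C^d$ such that a Hermitian matrix $H$ is null if and only if $\ip{Ha_k}{b_k}=0$ for all $k$.
\end{proposition}

\begin{proof}
Let $\cP$ be the space of polynomials of degree at most $D$. Let $\Sigma$ be the semialgebraic set of pairs $(w,\xi)\in V\times\cP^*$ such that $\xi$ vanishes on $I\cap\cP$ and $|\xi((z-w)^\alpha)|\le1$ for $|\alpha|\le D$. Put $a(\xi)=(\xi(z_1),\ldots,\xi(z_d))$. By Proposition \ref{prop:poly} and duality, $H$ is null if and only if
\[
\xi(\ell_w)=\ip{Ha(\xi)}{w}
\]
is bounded on $\Sigma$. By the curve selection lemma, it is enough to test boundedness as $t\to0^+$ along arcs $(w(t),\xi(t))\in\Sigma$ that extend meromorphically to a neighborhood of $t=0$. For such an arc write $a(\xi(t))=\sum a_it^i$ and $w(t)=\sum b_jt^j$. If
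\begin{equation}\label{eq:pairs}
\ip{Ha_i}{b_j}=0\quad\text{whenever }i+j<0,
\end{equation}
then the function is bounded along the arc.

Conversely, let $H$ be null. The equations that define $\Sigma$ are holomorphic, so they persist for complex $t$. The meromorphic functions $\xi(t)((z-w(t))^\alpha)$ are bounded by one for small $t>0$, and hence by two for small complex $t$. Thus $(w(t),\xi(t)/2)\in\Sigma$, and $\sum\ip{Ha_i}{b_j}t^i\bar t^{\,j}$ is bounded in a punctured disc. Its nonzero terms of least total degree $i+j$ add up to $|t|^{i+j}$ times a nonzero trigonometric polynomial in $\arg t$. So \eqref{eq:pairs} holds.

The null forms are therefore the solutions of the linear equations \eqref{eq:pairs}, taken over all arcs. Finitely many of these equations suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decide}(1)]
Hilbert series are computable, so the charts of $I$ can be listed. The statement that a given finite family of charts covers $\C^d$ is a first order sentence over the real numbers, and Tarski's procedure decides it. By Lemma \ref{lem:charts} a search finds such a family, and with it $D$. By Corollary \ref{cor:sim}, Theorem \ref{thm:similarity} and Proposition \ref{prop:poly}, $\cA_I\cong\cA_J$ if and only if there are an invertible $A$ and a number $C$ such that $I=J\circ A$ and \eqref{eq:poly} is solvable at every $w\in V$ for $H=A^*A-1$. This is again a first order sentence.
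\end{proof}

\part{Noncommutative subproduct systems}

\section{The general isomorphism problem is undecidable}\label{sec:undec}

For a tuple $T$ on a Hilbert space $\cH$, let $\Phi_T$ be the completely positive map $\Phi_T(Y)=\sum_iT_iYT_i^*$.

\begin{lemma}\label{lem:cp}
If $A$ is a similarity from $I$ to $J$, then there is $C$ such that
\[
C^{-1}\|\Phi_T^n(1)\|\le\|\Phi_{AT}^n(1)\|\le C\|\Phi_T^n(1)\|,\qquad T\in Z(I),\ n\ge1 .
\]
\end{lemma}

\begin{proof}
The map $p\otimes\zeta\mapsto p(T)\zeta$ on $\C\langle x\rangle_n\otimes\cH$ has norm $\|\Phi_T^n(1)\|^{1/2}$, and it factors through $X_I(n)\otimes\cH$. Its composition with $W_n\otimes1$ is the corresponding map for $AT$.
\end{proof}

\subsection{The construction}

Fix a finitely presented group $G$ with unsolvable word problem \cite[Chapter 12]{Rot}, and present it as a monoid. For a word $u$ in the generators, let $\Lambda_u$ be the unital algebra with the generators and relations of $G$, two more generators $f$ and $g$, and the relation
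\[
f(u-1)g=1 .
\]
If $u=1$ in $G$, then $\Lambda_u=0$. If $u\ne1$, then $u-1$ is not compact in the infinite multiple of the regular representation, so the relation can be solved by bounded operators. In that case $\Lambda_u$ has a unital representation on a nonzero Hilbert space.

Call the generators of $\Lambda_u$ by the names $x_3,\ldots,x_e$, and add variables $x_1$, $x_2$ and $y$. The number $d=e+1$ does not depend on $u$. Let $K\subseteq\C\langle x_1,\ldots,x_e,y\rangle$ be the ideal generated by $y$, by the commutators $x_1x_i-x_ix_1$, and by the relations of $\Lambda_u$, homogenized with powers of $x_1$. Put
\[
l_j=x_j\quad(1\le j\le e),\qquad l_{e+1}=x_1+\cdots+x_e .
\]
Let $J$ be the ideal generated by
\begin{equation}\label{eq:rigid}
y^2,\qquad y\,l_j^{\,j}\,y\quad(1\le j\le e+1),
\end{equation}
and by the spaces $K_n$, $n\ge e+4$. Then $J\subseteq K$. A finite set of generators of $J$ can be computed from $u$: take \eqref{eq:rigid}, a basis of $K_{e+4}$, and the generators of $K$ of higher degree. Finally, let $A_0=\operatorname{diag}(2,1,\ldots,1)$ and $I=J\circ A_0$. The relations \eqref{eq:rigid} serve to remove unwanted symmetries.

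\begin{lemma}\label{lem:rigid}
If $B$ is invertible and $J\circ B=J$, then there is a scalar $c$ such that $BT=cT$ for every tuple $T$ whose $y$-entry is zero.
\end{lemma}

\begin{proof}
Since $J_2=\C y^2$, the form $y\circ B$ is a nonzero multiple of $y$. Let $l_j'$ be $l_j\circ B$ with its $y$-term deleted. In degrees below $e+4$ the ideal $J$ is generated by \eqref{eq:rigid}, so there it is graded by the number of letters $y$. Taking the part of $(yl_j^{\,j}y)\circ B$ with two letters $y$, we get $y(l_j')^jy\in J$. This element is a combination of products $\alpha r\beta$, where $r$ is in \eqref{eq:rigid} and $\alpha,\beta$ are words in $x_1,\ldots,x_e$. Only the products with $\alpha$ and $\beta$ empty involve words that begin and end with $y$. Hence $(l_j')^j\in\C l_j^{\,j}$, and $l_j'\in\C l_j$. A linear map that has all of $l_1,\ldots,l_{e+1}$ as eigenvectors is a scalar.
\end{proof}

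\subsection{The reduction}

Theorem \ref{thm:decide}(2) follows from the next proposition.

\begin{proposition}
$\cA_I\cong\cA_J$ if and only if $u=1$ in $G$.
\end{proposition}

\begin{proof}
Suppose that $u=1$. Then $1$ lies in the ideal of relations of $\Lambda_u$. Since $x_1$ is central modulo $K$, homogenizing gives $x_1^N\in K$ for some $N$. So for $n\ge e+4$ both $I_n$ and $J_n$ contain all words of length $n$ with at least $N$ letters $x_1$. The substitution $p\mapsto p\circ A_0$ multiplies each of the other words by a number between $1$ and $2^N$. Hence $A_0$ is a similarity, and $\cA_I\cong\cA_J$.

Suppose that $u\ne1$ and that $\cA_I\cong\cA_J$. By Corollary \ref{cor:sim} there is a similarity $A$ from $I$ to $J$. Then $A=BA_0$ with $J\circ B=J$. Let $c$ be as in Lemma \ref{lem:rigid}. The scalar tuple $w=(0,1,0,\ldots,0)$ lies in $Z(I)$, and $Aw=cw$. By Lemma \ref{lem:cp}, $|c|=1$.

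Let $T_3,\ldots,T_e$ be a representation of $\Lambda_u$ on a nonzero Hilbert space, and put $T=(\frac12,0,T_3,\ldots,T_e,0)$. Then $A_0T\in Z(K)\subseteq Z(J)$, so $T\in Z(I)$. Since $AT=cA_0T$, we have $\Phi_{AT}=\Phi_T+\frac34\mathrm{id}$. Therefore
\[
\Phi_{AT}^n(1)\ge\frac{3n}{4}\,\Phi_T^{n-1}(1)\ge\frac{3n}{4\|\Phi_T(1)\|}\,\Phi_T^n(1).
\]
As $\Phi_T^n(1)\ge4^{-n}$ is nonzero, this contradicts Lemma \ref{lem:cp}.
\end{proof}

\section{Automorphisms for the full product system}\label{sec:inner}

Let $d\ge2$. We regard $\cL_d$ as the algebra of formal power series $s$ in $x_1,\ldots,x_d$ for which left multiplication by $s$ is bounded in the norm $\|\cdot\|_2$ \cite{DP}. Thus $\|s\|_2\le\|s\|$. Equality holds for a polynomial none of whose words is a prefix of another, because the corresponding isometries have orthogonal ranges. In particular it holds for homogeneous polynomials. The \emph{order} of a series is the least degree of its terms.

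\subsection{Quasi-inner automorphisms are formally inner}

\begin{lemma}\label{lem:derivation}
Let $\partial$ be a derivation of $\C\langle x\rangle$ that raises degrees by $k\ge1$. Suppose that $\|\partial x^\alpha\|_2$ is bounded over all words $x^\alpha$. Then $\partial=\ad a:p\mapsto ap-pa$ for some $a\in\C\langle x\rangle_k$.
\end{lemma}

\begin{proof}
Put $c(\partial)=\sum_iL_i^*\partial x_i\in\C\langle x\rangle_k$. For $a\in\C\langle x\rangle_k$ we have $c(\ad a)=(\sigma-d)a$, where $\sigma$ is the unitary that moves the first letter of a word to the end. The operator $\sigma-d$ is invertible, and $\ad a$ is bounded on words. After subtracting a suitable $\ad a$ we may thus assume that $c(\partial)=0$.

Let $m_n$ be the average of $\|\partial x^\alpha\|_2^2$ over the words of length $n$. We have $\partial(x_ix^\alpha)=(\partial x_i)x^\alpha+x_i\partial x^\alpha$, and
\[
\sum_i\ip{(\partial x_i)x^\alpha}{x_i\partial x^\alpha}=\ip{c(\partial)x^\alpha}{\partial x^\alpha}=0 .
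\]
So $m_{n+1}=m_1+m_n$. Since $m_n$ is bounded, $m_1=0$ and $\partial=0$.
\end{proof}

\begin{lemma}\label{lem:formal}
Let $\Theta$ be a quasi-inner automorphism of $\cL_d$. There is a formal power series $s$ with constant term $1$ such that $\Theta(f)=sfs^{-1}$, as formal series, for all $f\in\cL_d$.
\end{lemma}

\begin{proof}
Suppose that $\Theta_k$ is a bounded automorphism such that each $\Theta_k(x_i)-x_i$ has order at least $k+1$. For $k=1$ we take $\Theta_1=\Theta$, since elements of the weakly closed commutator ideal have order at least two. For $p\in\C\langle x\rangle_n$, let $\partial p$ be the component of degree $n+k$ of $\Theta_k(p)$. Then $\partial$ is a derivation, and $\|\partial x^\alpha\|_2\le\|\Theta_k\|$. By Lemma \ref{lem:derivation}, $\partial=\ad a_k$ with $a_k$ homogeneous of degree $k$. The bounded automorphism $\Theta_{k+1}=e^{-a_k}\Theta_k(\cdot)e^{a_k}$ then satisfies the same hypothesis with $k+1$ in place of $k$.

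The product $s=e^{a_1}e^{a_2}\cdots$ converges formally, and $\Theta(p)=sps^{-1}$ for all polynomials $p$. For every $n$, an element $f\in\cL_d$ is a polynomial plus a sum $\sum_{|\alpha|=n}x^\alpha f_\alpha$ with $f_\alpha\in\cL_d$. Hence $\Theta(f)-sfs^{-1}$ has order at least $n$ for every $n$.
\end{proof}

\subsection{The conjugating series is bounded}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Let $s$ be as in Lemma \ref{lem:formal}. Let $p$ be a polynomial, let $n\ge\deg p$, and let $\omega$ be the word $x_1^nx_2$. For words $\beta,\beta',\gamma$ we have
\begin{equation}\label{eq:border}
\beta\omega=\beta'\omega\gamma\ \text{ and }\ |\gamma|\le n\quad\Longrightarrow\quad\gamma\text{ is empty},
\end{equation}
since otherwise the letter in position $|\gamma|+1$ from the end would be both $x_1$ and $x_2$.

By \eqref{eq:border}, no word of $p\omega$ is a prefix of another, so $\|p\omega\|=\|p\|_2$. By \eqref{eq:border} again, for $|\beta|\le n$ the coefficient of $\beta\omega$ in $\Theta(p\omega)=(sp)\,\omega\,s^{-1}$ equals the coefficient $(sp)_\beta$ of $\beta$ in $sp$. Therefore
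\[
\sum_{|\beta|\le n}|(sp)_\beta|^2\le\|\Theta(p\omega)\|_2^2\le\|\Theta\|^2\|p\|_2^2 .
\]
Letting $n\to\infty$, we find that $s\in\cL_d$ and $\|s\|\le\|\Theta\|$. The bounded map $\Theta^{-1}$ is formal conjugation by $s^{-1}$, so the same argument gives $s^{-1}\in\cL_d$. Thus $\Theta$ is inner. The description of $\operatorname{Aut}(\cL_d)$ now follows from the factorization of Davidson and Pitts.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, second edition, Springer, 2006.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator Algebras and Their Modules}, Oxford University Press, 2004.

\bibitem{BD} C. Bruce and A. Dor-On, \emph{A proof of the Arveson--Douglas conjecture}, preprint (2026), arXiv:2611.37464.

\bibitem{DP} K. R. Davidson and D. R. Pitts, \emph{The algebraic structure of non-commutative analytic Toeplitz algebras}, Math. Ann. 311 (1998), 275--303.

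\bibitem{DRS} K. R. Davidson, C. Ramsey and O. M. Shalit, \emph{The isomorphism problem for some universal operator algebras}, Adv. Math. 228 (2011), 167--218.

\bibitem{DFT} L. Ding, X. Fang and X. Tang, \emph{The homogeneous Arveson--Douglas theorem}, preprint (2026), arXiv:2611.41335.

\bibitem{DM} A. Dor-On and D. Markiewicz, \emph{Operator algebras and subproduct systems arising from stochastic matrices}, J. Funct. Anal. 267 (2014), 1057--1120.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{Hartz} M. Hartz, \emph{Topological isomorphisms for some universal operator algebras}, J. Funct. Anal. 263 (2012), 3564--3587.

\bibitem{HS} M. Hartz and O. M. Shalit, \emph{Tensor algebras of subproduct systems and noncommutative function theory}, Canad. J. Math. 76 (2024).

\bibitem{KS} E. T. A. Kakariadis and O. M. Shalit, \emph{Operator algebras of monomial ideals in noncommuting variables}, J. Math. Anal. Appl. 472 (2019), 738--813.

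\bibitem{Pop06} G. Popescu, \emph{Operator theory on noncommutative varieties}, Indiana Univ. Math. J. 55 (2006), 389--442.

\bibitem{Pop10} G. Popescu, \emph{Free holomorphic automorphisms of the unit ball of $B(H)^n$}, J. Reine Angew. Math. 638 (2010), 119--168.

\bibitem{Rot} J. J. Rotman, \emph{An Introduction to the Theory of Groups}, fourth edition, Springer, 1995.

\bibitem{SSS} G. Salomon, O. M. Shalit and E. Shamovich, \emph{Algebras of noncommutative functions on subvarieties of the noncommutative ball: the bounded and completely bounded isomorphism problem}, J. Funct. Anal. 278 (2020), 108427.

\bibitem{Sh11} O. M. Shalit, \emph{Stable polynomial division and essential normality of graded Hilbert modules}, J. Lond. Math. Soc. 83 (2011), 273--289.

\bibitem{SS} O. M. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math. 14 (2009), 801--868; arXiv:0901.1422.

\end{thebibliography}

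\end{document}
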